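\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}\,}
\begin{document}

\title{Quasi-long-range order in disordered $\sigma$-models:
a geometric criterion in $4-\epsilon$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The functional renormalization group in $4-\epsilon$ dimensions is applied
to disordered systems whose order parameter lies in an arbitrary compact
homogeneous space with a single stiffness constant. We find a criterion for
quasi-long-range order in terms of the lowest Laplace eigenvalue $\lambda_1$
and the Ricci curvature $\kappa$ of that space. If $\lambda_1>26\kappa/7$,
every one-loop trajectory that starts at weak disorder remains at weak
disorder, the correlation functions lie between two power laws, and a
zero-temperature fixed point with a linear cusp exists. If
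$\lambda_1\le2\kappa$, the flow runs to strong coupling. The proofs are
analytical. The first case includes the random anisotropy Heisenberg model.
It also includes tetrahedral, cubic and icosahedral orientational order, and
infinite families with arbitrarily many Goldstone modes. In particular, at
$N\ge16$ the disordered chiral model on $SU(N)/Z_p$ has quasi-long-range
order if and only if $p>1$.
\end{abstract}
\maketitle

\section{Introduction}

Impurities that couple to the direction of a continuous order parameter
destroy long-range order in $D\le4$ dimensions, however weak they are
\cite{L,IM,AW,DHP}. Two possibilities remain. The correlation length may be
finite, or the correlations may decay as a power of the distance. The latter
behavior is called quasi-long-range order (QLRO). The choice between the two
matters for amorphous magnets, vortex lattices, and liquid crystals or
superfluids in porous media \cite{Frev}. The order parameters of these
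systems take values in quite different manifolds, so one would like to know
which property of the manifold decides the outcome.

For the random field (RF) XY model QLRO was predicted in
Refs.~\cite{K,GL}. The first non-Abelian example is due to Feldman \cite{F}.
He integrated numerically the fixed-point form of Fisher's one-loop
renormalization group (RG) equation \cite{DF}, and found QLRO with the
exponent $\eta=0.62\epsilon$ in the random anisotropy (RA) Heisenberg model
in $D=4-\epsilon$. The stability of the solution was tested on a simplified
equation. He found similar solutions for the RA $O(N)$ model at $N\le9$, and
excluded QLRO in the RF model at $N>3$ with the Schwartz-Soffer inequality
\cite{SS}. Le Doussal and Wiese \cite{LW} and Tissier and Tarjus \cite{TT}
extended the theory to two loops and located the thresholds numerically:
$N_c=2.8347$ for RF and $N_c=9.4412$ for RA. Long-range correlated disorder
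\cite{FK} and nonperturbative truncations \cite{TTrev} have been studied
too. These non-Abelian results concern spheres and real projective spaces,
for which the fixed-point condition is an ordinary differential equation. For
short-range disorder they suggest that non-Abelian QLRO needs a small number
of Goldstone modes.

In this paper we treat all compact homogeneous spaces for which symmetry
allows only one stiffness constant. Let $\lambda_1$ be the lowest nonzero
eigenvalue of the Laplacian on such a space and $\kappa$ its Ricci curvature.
We show that
\be
\label{crit}
\lambda_1>\frac{26}{7}\,\kappa\ \Rightarrow\ \mbox{QLRO},\qquad\qquad
\lambda_1\le2\kappa\ \Rightarrow\ \mbox{flow to strong coupling}.
\ee
In the first case we bound the exponents from both sides along every weak
disorder trajectory, so that no stability analysis of a particular solution
is needed. The RA Heisenberg model has $\lambda_1=6\kappa$. The number of
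Goldstone modes does not enter Eq.~(\ref{crit}), and we find QLRO in systems
where this number is arbitrarily large.

The RG equations are derived perturbatively, at the level of rigor usual for
the $\epsilon$-expansion. The statements about their solutions are then
proved without further approximation.

Section \ref{model} defines the model and explains the criterion
qualitatively. Section \ref{rg} derives the one-loop equations and rewrites
them as a kinetic equation for the harmonics of the disorder. Section
\ref{strong} deals with $\lambda_1\le2\kappa$. Section \ref{weak} establishes
QLRO for $\lambda_1>26\kappa/7$ and gives examples. The Conclusion discusses
the limits of the results. The Appendices contain the properties of the
kinetic kernel, the construction of trajectories, and the analysis of the
cusp.

\section{Model}
\label{model}

The order parameter $u({\bf x})$ lies in a connected manifold $M=G/H$ of
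dimension $m$, where $G$ is a compact Lie group. We assume that $H$ acts
irreducibly on the tangent space. Then every $G$-invariant symmetric tensor
of rank two is proportional to the metric $g$. In particular, the gradient
energy is unique up to a factor, and the Ricci tensor equals $\kappa g$ with
$\kappa\ge0$. All irreducible compact symmetric spaces belong to this class
\cite{Besse}. The Hamiltonian is
\be
\label{H}
{\cal H}=\int d^Dx\Big[\frac12|\partial u|^2+V({\bf x},u({\bf x}))\Big],\qquad
\overline{V({\bf x},u)V({\bf x}',v)}=\delta({\bf x}-{\bf x}')R(u,v).
\ee
The potential $V$ is Gaussian with zero mean, and its distribution is
$G$-invariant. Being a covariance, $R$ is a positive semidefinite kernel. We
write this as $R\succeq0$ and call such kernels positive.

If every realization of $V$ is invariant under a finite group that acts freely
and commutes with $G$, we take for $M$ the quotient by that group. Thus the
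RF $O(N)$ model has $M=S^{N-1}$ and the RA model has $M=RP^{N-1}$. The
eigenvalues of $-\Delta$ on $M$ are denoted by $\lambda,\mu,\nu$, and the
eigenspaces by $E_\lambda$. We assume that the disorder is generic, in the
sense that it has a nonzero component in $E_{\lambda_1}$.

The origin of Eq.~(\ref{crit}) can be seen as follows. Suppose that the
disorder in a shell of scales $dl=d\ln L$ displaces each component of $u$ by
a mean square amount $\sigma\,dl$. Averaging over these displacements smooths
the potential, and damps a harmonic $\lambda$ of $R$ at the rate
$\lambda\sigma$. On a curved manifold the same displacements reduce the
stiffness at the rate $\kappa\sigma$. Since $R$ is measured in units of the
squared stiffness, this enhances every harmonic at the rate $2\kappa\sigma$.
Hence the disorder cannot saturate unless $\lambda_1>2\kappa$. The converse
is less evident, because pairs of harmonics generate new ones, and this
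always strengthens the disorder. Our main task is to bound that effect.

\section{RG equations}
\label{rg}

The power counting of Refs.~\cite{DF,F} does not depend on $M$. Near four
dimensions it leaves the replica Hamiltonian
\be
{\cal H}_R=\int d^Dx\Big[\frac1{2T}\sum_a|\partial u_a|^2
-\frac1{2T^2}\sum_{ab}R(u_a,u_b)\Big].
\ee
We define the force correlator $C(u,v)=\nabla_u\nabla_vR(u,v)$. By symmetry
$C(u,u)=\sigma g$, and $\sigma$ measures the strength of the disorder.

We separate fast and slow modes in the covariant form \cite{Fr} of Polyakov's
method \cite{Pol}. The field $u_a$ is replaced by $\exp_{u_a}\xi_a$, where
$u_a$ is now slow and $\xi_a$ is a fast tangent vector. The part of
${\cal H}_R$ quadratic in $\xi$ is
\be
\frac1{2T}\int d^Dx\sum_{ab}\xi_a\cdot
\Big[(-{\cal D}^2-W_a)\delta_{ab}-\frac{Y_{ab}}{T}\Big]\xi_b,\qquad
Y_{ab}=C(u_a,u_b)+\delta_{ab}\sum_c\nabla_u\nabla_uR(u_a,u_c).
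\ee
Here ${\cal D}$ is the covariant derivative. The matrix $W_a$ is the Riemann
tensor contracted with two factors $\partial u_a$, so that
$\tr W_a=\kappa|\partial u_a|^2$. Integration over the shell $e^{-dl}<q<1$
adds to the Hamiltonian density
\be
-\frac{dl}{8\pi^2}\Big[\frac12{\rm Tr}(W+Y/T)+\frac14{\rm Tr}(W+Y/T)^2
+\dots\Big].
\ee
Terms with three replica sums, with two sums and gradients, or with four
gradients are irrelevant. Up to a constant, the remaining ones are
\be
-\frac{dl}{8\pi^2}\Big\{\frac{\kappa(\sigma+T)}{2T}\sum_a|\partial u_a|^2
+\frac1{2T^2}\sum_{ab}\Big[(\sigma+T)\Delta R+\frac12|C|^2\Big](u_a,u_b)\Big\},
\ee
where $|C|^2$ is the sum of the squared components of $C$. We rescale lengths
and absorb $1/(8\pi^2)$ into $R$ and $T$. This gives
\begin{eqnarray}
\label{T}
\frac{dT}{dl}&=&[-2+\epsilon+\kappa(\sigma+T)]\,T,\\
\label{R}
\frac{dR}{dl}&=&\epsilon R+(\sigma+T)(\Delta+2\kappa)R+\frac12B(R,R),\qquad
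B(R,\tilde R)=\nabla_u\nabla_vR\cdot\nabla_u\nabla_v\tilde R.
\end{eqnarray}
On the unit sphere $S^{N-1}$ one has $\kappa=N-2$, $\sigma=-R''(0)$ and
$B(R,R)=(R'')^2+(N-2)(R'/\sin\phi)^2$, where $\phi$ is the angle between $u$
and $v$. At $T=0$, Eq.~(\ref{R}) then becomes the known equation
\cite{DF,F,LW}. The function $R$ of Ref.~\cite{F} is one half of ours.

Elimination of a shell multiplies an eigenfunction $f(u)$ with eigenvalue
$\mu$ by $1-\mu(\sigma+T)dl/2$. Its two-point function is therefore
\be
\label{G}
{\cal G}_\mu({\bf x})\sim e^{-\mu X(\ln|{\bf x}|)},\qquad
X(l)=\int_0^l(\sigma+T)\,dl'.
\ee
This also applies to functions on a cover of $M$, such as the spin of the RA
model, for which $\mu=N-1$.

We now expand Eq.~(\ref{R}) in harmonics, with the volume of $M$ normalized
to one. An invariant kernel commutes with $\Delta$ (Appendix \ref{appA}).
Hence $R=\sum_\lambda R_\lambda$, where $R_\lambda\succeq0$ acts in
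$E_\lambda$. The constant $R_0$ does not affect the other terms and is
dropped. For $\nu>0$,
\be
\label{modes}
\frac{dR_\nu}{dl}=[\epsilon-(\nu-2\kappa)(\sigma+T)]R_\nu+\frac12B(R,R)_\nu,
\qquad \sigma=\sum_\lambda\sigma_\lambda,\qquad
\sigma_\lambda=\frac{\lambda}{m}\tr R_\lambda.
\ee
By a solution we mean a function $T(l)\ge0$ and invariant positive kernels
$R_\nu(l)$ that satisfy Eqs.~(\ref{T}) and (\ref{modes}) in integrated form,
with $\sigma(l)$ locally bounded. No further smoothness is required, so cusps
are allowed. We abbreviate $\sigma_{\lambda_1}$ as $\sigma_1$. By assumption
$\sigma_1(0)>0$.

The form $B$ maps a pair of positive kernels to a positive kernel. Let us
write
\be
\tr B(R_\lambda,R_\mu)_\nu=m\,\sigma_\lambda\sigma_\mu K_{\lambda\mu}(\nu),
\qquad \nu\ge0.
\ee
The coefficients $K$ depend on $M$, and on $R$ itself if the eigenspaces are
reducible. We need only three general properties, proved in Appendix
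\ref{appA}:
\begin{eqnarray}
\label{K1}
&&K_{\lambda\mu}(\nu)\ge0,\qquad\sum_\nu K_{\lambda\mu}(\nu)=1,\\
\label{K2}
&&\sum_\nu\nu K_{\lambda\mu}(\nu)=\lambda+\mu-2\kappa,\\
\label{K3}
&&K_{\lambda\mu}(\nu)=0\quad\mbox{unless}\quad
|\nu-\lambda-\mu|\le2\sqrt{\lambda\mu}.
\end{eqnarray}
The trace of Eq.~(\ref{modes}) reads
\be
\label{kin}
\frac{d\sigma_\nu}{dl}=[\epsilon-(\nu-2\kappa)(\sigma+T)]\sigma_\nu
+\frac\nu2\sum_{\lambda\mu}\sigma_\lambda\sigma_\mu K_{\lambda\mu}(\nu).
\ee
This resembles a coagulation equation, in which two harmonics merge into a
third.

Let $\varphi(\nu)\ge0$ be a bounded weight with $\varphi(0)=0$, and let
$\langle\varphi\rangle_{\lambda\mu}$ be its average over $K_{\lambda\mu}$. We
define
\be
F[\varphi]=\sum_\lambda\frac{\varphi(\lambda)}{\lambda}\sigma_\lambda,\qquad
Q[\varphi]=\frac12\sum_{\lambda\mu}\sigma_\lambda\sigma_\mu
\big[\varphi(\lambda)+\varphi(\mu)-\langle\varphi\rangle_{\lambda\mu}\big].
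\ee
We multiply Eq.~(\ref{kin}) by $\varphi(\nu)/\nu$ and sum. All the series
converge absolutely, and we obtain
\be
\label{bal}
\frac{dF[\varphi]}{dl}=(\epsilon+2\kappa\sigma)F[\varphi]-Q[\varphi]
-T\sum_\lambda\varphi(\lambda)\Big(1-\frac{2\kappa}\lambda\Big)\sigma_\lambda.
\ee

\section{Strongly curved spaces}
\label{strong}

Here we prove the following statement. {\it If $\lambda_1\le2\kappa$ and
$\epsilon\ge0$, there is no solution for which $\sigma+T$ stays bounded on
$0\le l<\infty$.}

The last term of Eq.~(\ref{kin}) is nonnegative. Hence for any $M$
\be
\label{low}
\frac{d\ln\sigma_1}{dl}\ge\epsilon-(\lambda_1-2\kappa)(\sigma+T).
\ee
At a fixed point of an $O(N)$ model this reduces to the inequalities that
Feldman deduced from the Schwartz-Soffer bound. If $\lambda_1<2\kappa$, it
gives $d\sigma_1/dl\ge(2\kappa-\lambda_1)\sigma_1^2$, so the solution
diverges at a finite scale. If $\lambda_1=2\kappa$ and $\epsilon>0$, it gives
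$\sigma_1(l)\ge\sigma_1(0)e^{\epsilon l}$.

The case $\lambda_1=2\kappa$, $\epsilon=0$ remains. It matters at small
$\epsilon>0$ as well. If the quadratic terms did not drive the runaway by
themselves, two-loop terms could stop it. For this reason the RF Heisenberg
model was left open in Ref.~\cite{F}.

Suppose that $\sigma+T$ is bounded, and put $A=R_{\lambda_1}(0)$. By
Eq.~(\ref{modes}), $R_{\lambda_1}(l)\succeq A$. By Eq.~(\ref{K2}) the mean of
$K_{\lambda_1\lambda_1}$ equals $\lambda_1>0$. Thus
$\tilde A=B(A,A)_\nu\ne0$ for some $\nu>0$. The equation for $R_\nu$ has a
bounded damping rate and a source $\succeq\tilde A/2$. Therefore
$R_\nu(l)\succeq c\tilde A$ for all $l\ge1$, with a constant $c>0$. It follows
that
\be
\label{back}
\frac{dR_{\lambda_1}}{dl}\succeq\frac c2B(A,\tilde A)_{\lambda_1},\qquad l\ge1.
\ee
To see that the right side is nonzero, we use the identity
$2\nabla f\cdot\nabla h=(\Delta+\lambda+\mu)(fh)$ for $f\in E_\lambda$,
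$h\in E_\mu$. It implies
$B(R_\lambda,R_\mu)_\nu=\frac14(\lambda+\mu-\nu)^2(R_\lambda R_\mu)_\nu$,
where the kernels are multiplied pointwise. In particular
$\tilde A=\frac14(2\lambda_1-\nu)^2(A^2)_\nu$, so $\nu\ne2\lambda_1$. Then
\be
\int du\,dv\,A\,B(A,\tilde A)=\frac{\nu^2}4\int du\,dv\,A^2\tilde A
=\frac{\nu^2}{(2\lambda_1-\nu)^2}\int du\,dv\,\tilde A^2>0.
\ee
The positive kernel on the right of Eq.~(\ref{back}) thus has a positive
trace. So $\sigma_1$ grows at least linearly, which is a contradiction.

The statement covers the spheres with $N\ge3$, for which $\lambda_1=N-1$ and
$\kappa=N-2$. This agrees with the numerical value of $N_c$ quoted above. It
also covers all irreducible compact Hermitian symmetric spaces, since they
have $\lambda_1=2\kappa$ \cite{Besse}. Among them are $CP^{N-1}$ and the
complex Grassmannians. Further examples are given in Section \ref{ex}. As
usual, the runaway is interpreted as a finite correlation length.

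\section{Weakly curved spaces}
\label{weak}

In this section $\lambda_1>26\kappa/7$ and $\epsilon\ge0$. We put
\be
\label{b}
b=\frac{\lambda_1}{2}\,\frac{7\lambda_1-26\kappa}{7\lambda_1-2\kappa}>0,\qquad
s=\max\Big(\sigma(0),\frac\epsilon b\Big),\qquad
\sigma_{\max}=\sqrt2\,s\,e^{1+2\sqrt2\kappa/b}.
\ee
The main result consists of three statements.

{\it (i) Every solution obeys $\sigma(l)\le\sigma_{\max}$.}

{\it (ii) Let $\epsilon$, $\sigma(0)$ and $T(0)$ be so small that
$\kappa(\sigma_{\max}+T(0))\le1-\epsilon$. Then a solution exists for all $l$.
For every such solution $T(l)\le T(0)e^{-l}$, and at $\epsilon>0$}
\be
\label{X}
\frac{\epsilon l}{\lambda_1-2\kappa}-{\rm const}\le X(l)\le
\frac{\epsilon l}{b}+{\rm const}.
\ee
{\it At $\epsilon=0$ the same bounds hold for $l\ge1$ with $\epsilon l$
replaced by $\ln l$.}

{\it (iii) At $\epsilon>0$ there is a fixed point with $T=0$ and
$\epsilon/(\lambda_1-2\kappa)\le\sigma\le\epsilon/b$. It has a linear cusp in
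the sense of Eq.~(\ref{cusp}).}

By Eq.~(\ref{G}), statement (ii) means that
\be
\label{QLRO}
c\,|{\bf x}|^{-\mu\epsilon/b}\le{\cal G}_\mu({\bf x})\le
c'\,|{\bf x}|^{-\mu\epsilon/(\lambda_1-2\kappa)}
\ee
with positive constants $c,c'$. This is QLRO. In four dimensions
${\cal G}_\mu$ lies between two powers of $\ln|{\bf x}|$. Statement (i)
ensures that the coupling is small at every scale, as the one-loop
approximation requires.

The first subsection gives two lower bounds for $Q$. The next two derive
(i)--(iii) from them. The last one contains examples.

\subsection{Two inequalities}

Let $k=2\kappa/\lambda_1<7/13$. We choose the weight
\be
\varphi_*(\nu)=\frac{\lambda_1}{1+\delta}
\Big(1+\delta\frac{\lambda_1}\nu\Big)\quad(\nu\ge\lambda_1),\qquad
\varphi_*(0)=0,\qquad\delta=\frac{8k}{7-9k},
\ee
and write $F_*=F[\varphi_*]$. The ratio $\varphi_*(\lambda)/\lambda$ equals
one at $\lambda_1$ and decreases with $\lambda$. Hence
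$\sigma_1\le F_*\le\sigma$. We claim that
\be
\label{key}
Q[\varphi_*]\ge2\kappa\sigma F_*+b\sigma^2.
\ee

By Eq.~(\ref{K3}), $K_{\lambda\mu}$ is supported on $\nu=0$ and on the
interval $\lambda_1\le\nu\le\bar\nu$, where $\bar\nu=2(\lambda+\mu)$. On this
interval the convex function $\lambda_1/\nu$ lies below its chord
$(\lambda_1+\bar\nu-\nu)/\bar\nu$. The resulting linear bound on $\varphi_*$
holds at $\nu=0$ as well. We average it with Eqs.~(\ref{K1}) and (\ref{K2}):
\be
\frac{1+\delta}{\lambda_1}\langle\varphi_*\rangle_{\lambda\mu}\le
1+\frac\delta2+\frac{\delta(\lambda_1+2\kappa)}{2(\lambda+\mu)}\le
1+\frac\delta2+\frac{\delta(1+k)}8
\Big(\frac{\lambda_1}\lambda+\frac{\lambda_1}\mu\Big).
\ee
The last step uses $4/(\lambda+\mu)\le1/\lambda+1/\mu$. The variables
$\lambda$ and $\mu$ are now separated, and we find
\begin{eqnarray}
Q[\varphi_*]-2\kappa\sigma F_*&\ge&\frac{\lambda_1\sigma}{1+\delta}
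\sum_\lambda\sigma_\lambda\Phi(\lambda_1/\lambda),\\
\Phi(x)&=&(1+\delta x)(1-kx)-\frac12-\frac\delta4-\frac{\delta(1+k)x}8.
\end{eqnarray}
The function $\Phi$ is concave, so its minimum on $0\le x\le1$ is attained at
an end point. Our choice of $\delta$ makes the two end values equal:
\be
\Phi(0)=\frac12-\frac\delta4=\frac{7-13k}{2(7-9k)},\qquad
\Phi(1)=\frac12-k+\frac{\delta(5-9k)}8=\Phi(0).
\ee
Since $1+\delta=(7-k)/(7-9k)$, we have $\lambda_1\Phi(0)/(1+\delta)=b$. This
proves Eq.~(\ref{key}).

The second inequality controls the high harmonics. We use the weight
$\varphi_\Lambda(\nu)=\min(\nu,\Lambda)$, a device borrowed from the theory
of gelation \cite{EMP}. It is concave and nondecreasing, so Eq.~(\ref{K2})
gives $\langle\varphi_\Lambda\rangle_{\lambda\mu}\le\min(\lambda+\mu,\Lambda)$.
Every square bracket in $Q[\varphi_\Lambda]$ is then nonnegative. It is at
least $\Lambda$ when $\lambda,\mu\ge\Lambda$. Therefore
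\be
\label{tail}
Q[\varphi_\Lambda]\ge\frac\Lambda2P(\Lambda)^2,\qquad
P(\Lambda)=\sum_{\lambda\ge\Lambda}\sigma_\lambda.
\ee
Note also that $F[\varphi_\Lambda]$ increases to $\sigma$ as
$\Lambda\to\infty$.

\subsection{Bounds on the trajectories}

The term proportional to $T$ in Eq.~(\ref{bal}) is nonpositive, because
$\lambda_1>2\kappa$. Thus Eq.~(\ref{key}) yields
\be
\label{main}
\frac{dF_*}{dl}\le\epsilon F_*-b\sigma^2\le\epsilon F_*-bF_*^2,
\ee
and $F_*\le s$ at all scales. Similarly, Eq.~(\ref{tail}) yields
$dF[\varphi_\Lambda]/dl\le(\epsilon+2\kappa\sigma)F[\varphi_\Lambda]$. We
integrate this and let $\Lambda\to\infty$:
\be
\label{grow}
\sigma(l)\le\sigma(l_0)\exp\int_{l_0}^l(\epsilon+2\kappa\sigma)\,dl',
\qquad l_0\le l.
\ee

Put $\tau=1/(bs)$, so that $\epsilon\tau\le1$. On an interval of length at
most $\tau$, Eq.~(\ref{main}) gives $\int\sigma^2dl\le2s/b$. By the
Cauchy-Schwarz inequality $\int\sigma\,dl\le\sqrt2/b$ on that interval. If
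$l\ge\tau$, the first of these bounds provides a point $l_0\in[l-\tau,l]$
with $\sigma(l_0)\le\sqrt2s$. If $l<\tau$, we take $l_0=0$. In both cases
Eq.~(\ref{grow}) gives $\sigma(l)\le\sigma_{\max}$, which is statement (i).

Under the condition of (ii), Eq.~(\ref{T}) now gives $dT/dl\le-T$. The
temperature therefore contributes a bounded amount to $X$. The existence of a
solution for all $l$ is shown in Appendix \ref{appB}.

To bound $X$ from below, we integrate Eq.~(\ref{low}) and use
$\sigma_1\le F_*$:
\be
(\lambda_1-2\kappa)X(l)\ge\epsilon l+\ln\frac{\sigma_1(0)}{F_*(l)}.
\ee
At $\epsilon>0$ we insert $F_*\le s$. At $\epsilon=0$ we insert
$F_*\le1/(bl)$, which follows from Eq.~(\ref{main}). This gives the lower
bounds in (ii).

For the upper bound at $\epsilon>0$, put $I=\int_0^l\sigma\,dl'$. From
Eq.~(\ref{main}) and $F_*\le\sigma$ we get
\be
I^2\le l\int_0^l\sigma^2dl'\le
\frac{\epsilon l}b\Big(\frac{\sigma(0)}\epsilon+I\Big),\qquad
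\mbox{hence}\qquad I\le\frac{\epsilon l}b+\frac{\sigma(0)}\epsilon.
\ee
At $\epsilon=0$, Eq.~(\ref{main}) gives $d(lF_*)/dl\le\sigma-bl\sigma^2$. With
$I=\int_1^l\sigma\,dl'$ we get
\be
I^2\le\ln l\int_1^ll'\sigma^2dl'\le\frac{\ln l}b\,(F_*(1)+I),\qquad
\mbox{hence}\qquad I\le\frac{\ln l}b+F_*(1).
\ee
This completes the proof of (ii).

\subsection{Fixed point}

It suffices to find a positive invariant kernel with $\sigma=1$ and a number
$\omega>2\kappa$ such that
\be
\label{fp}
(\lambda-\omega)R_\lambda=\frac12B(R,R)_\lambda,\qquad\lambda>0.
\ee
Indeed, $\epsilon R/(\omega-2\kappa)$ is then a fixed point of
Eq.~(\ref{modes}) at $T=0$.

We first keep only the harmonics $\lambda_1\le\lambda\le\Lambda_0$ and add a
small source. Let $\Pi$ be the projector on $E_{\lambda_1}$, rescaled so that
$\tr\Pi=m$, and let $0<\alpha<b/\lambda_1$. The truncated positive invariant
kernels with $\sigma=1$ form a compact convex set of finite dimension. On
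this set consider the map
\be
R_\lambda\mapsto
\frac{\frac12B(R,R)_\lambda+\alpha\Pi_\lambda}{\lambda-\omega},
\ee
where $\omega<\lambda_1$ is chosen so that the image has $\sigma=1$. As
$\omega$ goes from $-\infty$ to $\lambda_1$, the value of $\sigma$ for the
image increases strictly from zero to infinity. So $\omega$ is unique and
depends continuously on $R$. By Brouwer's theorem the map has a fixed point.

We multiply the equation for this fixed point by
$(\lambda-\omega)\varphi(\lambda)/m$, take the trace and sum over
$\lambda\le\Lambda_0$. The omitted components of $B$ are positive, so
\be
Q[\varphi]\le\omega F[\varphi]+\alpha\varphi(\lambda_1).
\ee
We apply this to $\varphi_*$ and $\varphi_\Lambda$, for both of which
$0<F\le1$. Equations (\ref{key}) and (\ref{tail}) give
\be
\omega\ge2\kappa+b-\alpha\lambda_1,\qquad
P(\Lambda)^2\le\frac{2(1+\alpha)\lambda_1}\Lambda.
\ee

Now let $\Lambda_0\to\infty$ and $\alpha\to0$ along a subsequence on which
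$\omega$ and each $R_\lambda$ converge. The bound on $P$ is uniform, so the
limit has $\sigma=1$. By Eq.~(\ref{K1}), the harmonics above $\Lambda$
contribute at most $2mP(\Lambda)$ to the trace of $B(R,R)$. Hence each
$B(R,R)_\lambda$ converges too. The limit solves Eq.~(\ref{fp}) with
$2\kappa+b\le\omega\le\lambda_1$. This is the fixed point of statement (iii).
Its cusp is derived in Appendix \ref{appC}.

\subsection{Examples}
\label{ex}

Let $\rho=\lambda_1/\kappa$. Equation (\ref{QLRO}) confines the decay exponent
$\eta_1$ of the lowest harmonic to the interval
\be
\label{eta}
\frac{\rho}{\rho-2}\le\frac{\eta_1}\epsilon\le\frac{2(7\rho-2)}{7\rho-26}.
\ee
Table \ref{tab} lists these bounds for the following systems.

{\it $O(N)$ models.} The circle has $\kappa=0$, and the known value
$\eta_1=\pi^2\epsilon/9$ \cite{GL} satisfies Eq.~(\ref{eta}). The RA model has
$\lambda_1=2N$ and $\rho=2N/(N-2)$, so the criterion holds at $N=3$ and $N=4$.
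For the Heisenberg spins $\eta=\eta_1/3$, and we obtain
$\epsilon/2\le\eta\le5\epsilon/3$. The numerical value $0.62\epsilon$ of
Ref.~\cite{F} lies in this interval.

{\it Polyhedral order.} The orientation of a body with the rotational
symmetry $\Gamma$ of a tetrahedron, cube or icosahedron is a point of
$SO(3)/\Gamma$. Each of these groups acts irreducibly on the tangent space.
The eigenvalues are $j(j+1)$ when $\kappa=1/2$. The lowest $\Gamma$-invariant
multipoles have $j=3,4,6$, which gives $\rho=24,40,84$. All three systems
have QLRO.

{\it Chiral models.} Let $M$ be a compact simple Lie group, with symmetry
under left and right multiplication. In the Killing metric $\kappa=1/4$
\cite{Besse}. The eigenvalues are the quadratic Casimirs of the
representations of $M$, normalized to one for the adjoint representation.
The defining representations of $SU(N)$, $Sp(N)$ and $G_2$ give
$\rho=2-2/N^2$, $(2N+1)/(N+1)$ and $2$. These groups fall under Section
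\ref{strong}.

The Casimir increases with the highest weight in the dominance order. If all
roots have equal length, the lowest nonzero dominant weight of the root
lattice is the highest root \cite{Hum}. Hence $\rho=4$ for the groups of
types $A$, $D$ and $E$ with trivial center, and all of them have QLRO. An
example is $PSU(N)$, that is, a matrix $U\in SU(N)$ in a random potential
bilinear in $U$ and $U^\dagger$. It has $N^2-1$ Goldstone modes, yet the
bounds (\ref{eta}) do not depend on $N$. Another example is $E_8$, which is
simply connected.

More generally, let the disorder be invariant under $U\to e^{2\pi i/p}U$,
where $p$ divides $N$. Then $M=SU(N)/Z_p$. The case $p=1$ is the analog of RF
and $p=2$ is the analog of RA. The lowest representation of $N$-ality $j\ne0$
is the antisymmetric tensor of rank $j$, whose Casimir is
$j(N-j)(N+1)/(2N^2)$. Thus for $p<N$
\be
\rho=\min\Big(4,\ \frac{2p(N-p)(N+1)}{N^2}\Big).
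\ee
At $p=2$ this exceeds $26/7$ for $N\ge16$. At $p\ge3$ it equals $4$ for
$N\ge8$. So the model has QLRO for $p>1$ and runs to strong coupling for
$p=1$, apart from seven cases that the criterion does not decide. These are
$p=2$ with $N=4,6,\dots,14$, and $p=3$ with $N=6$.

{\it Symmetric unitary matrices.} Let $M$ consist of the symmetric unitary
$N\times N$ matrices taken up to a phase. At $N=2$ this is $RP^2$, so the
family starts with the RA Heisenberg model. In the Killing metric of $SU(N)$
one has $\kappa=1/2$. The harmonics have highest weights $(2a_1,\dots,2a_N)$
with integer $a_i$ and $\sum_ia_i=0$. The lowest is $(2,0,\dots,0,-2)$, with
the Casimir $2+2/N$. Hence $\rho=4+4/N$, and QLRO is present at every $N$.

\begin{table}[h]
\caption{Spaces with QLRO and the bounds (\ref{eta}) on $\eta_1/\epsilon$.
Decimal values are rounded outward.}
\label{tab}
\begin{tabular}{lccc}
\hline
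$M$ & $\rho$ & lower bound & upper bound\\
\hline
circle & $\infty$ & 1 & 2\\
icosahedral order & 84 & 1.02 & 2.09\\
cubic order & 40 & 1.05 & 2.19\\
tetrahedral order & 24 & 1.09 & 2.34\\
$RP^2$ (RA Heisenberg model) & 6 & 3/2 & 5\\
symmetric unitary matrices up to a phase & $4+4/N$ & $(2N+2)/(N+2)$ &
$(26N+28)/(N+14)$\\
$PSU(N)$, $PSO(2N)$ with $N\ge4$, $E_6/Z_3$, $E_7/Z_2$, $E_8$ & 4 & 2 & 26\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}

The QLRO of the RA Heisenberg model is one case of a general phenomenon. Near
four dimensions it occurs whenever the lowest harmonic allowed in the disorder
is high enough compared with the curvature of the order parameter space. It
requires neither a small number of Goldstone modes nor a nontrivial
fundamental group. The RA $O(N)$ model loses QLRO at large $N$, where
$\lambda_1/\kappa$ approaches the marginal value $2$. In the chiral model with
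even disorder the same ratio approaches $4$, and QLRO is present at large $N$.

The criterion leaves open the range $2<\lambda_1/\kappa\le26/7$. According to
the numerical results of Refs.~\cite{F,LW,TT}, both behaviors occur there.
The RA model has QLRO at $N=9$, where the ratio is $18/7$, and has none at
$N=10$, where it is $5/2$. We do not claim that the constant $26/7$ is
optimal. Nor have we proved that the fixed point is unique or that it attracts
every trajectory. The bounds (\ref{QLRO}) do not depend on these properties.

The connection with the Hamiltonian (\ref{H}) rests on the
$\epsilon$-expansion at fixed $M$. As in earlier work, topological defects and
other nonperturbative effects are neglected. Two-loop estimates for the $O(N)$
models indicate that QLRO may end above three dimensions \cite{LW}, so we make
no statement about $D=3$. Systems with several stiffness constants, such as
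biaxial nematics, need a separate treatment, because the shape of their metric
flows together with the disorder.

\appendix

\section{PROPERTIES OF THE KINETIC KERNEL}
\label{appA}

Choose a basis of the Lie algebra of $G$ that is orthonormal for an invariant
scalar product. Let $L_a$ be the corresponding vector fields on $M$. The
tensor $\sum_aL_a\otimes L_a$ is invariant, so after a rescaling it equals the
inverse metric. The operators $L_a$ are antisymmetric, since they preserve
the volume. Hence
\be
\label{cas}
\nabla f\cdot\nabla h=\sum_a(L_af)(L_ah),\qquad\Delta=\sum_aL_a^2.
\ee
In particular, invariant kernels commute with $\Delta$.

Positive kernels can be written as finite sums
$R_\lambda=\sum_if_i(u)f_i(v)$ and $R_\mu=\sum_jh_j(u)h_j(v)$, with real
$f_i\in E_\lambda$ and $h_j\in E_\mu$. The tensor
$\sum_i\nabla f_i\otimes\nabla f_i$ is invariant, and the integral of its
trace is $\lambda\tr R_\lambda$. Thus
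\be
\label{iso}
\sum_i\nabla_\alpha f_i\nabla_\beta f_i=\sigma_\lambda g_{\alpha\beta},
\ee
and similarly for $h_j$. With $q_{ij}=\nabla f_i\cdot\nabla h_j$ we have
\be
B(R_\lambda,R_\mu)(u,v)=\sum_{ij}q_{ij}(u)q_{ij}(v).
\ee
This kernel is positive. By Eq.~(\ref{iso}),
$\sum_{ij}q_{ij}^2=m\sigma_\lambda\sigma_\mu$ at every point. This proves
Eq.~(\ref{K1}).

Bochner's formula gives
\be
\label{boch}
-\Delta q_{ij}=(\lambda+\mu-2\kappa)q_{ij}
-2\nabla^\beta\nabla^\gamma f_i\,\nabla_\beta\nabla_\gamma h_j.
\ee
We multiply by $q_{ij}$ and sum over $i,j$. The last term then contains the
tensor
$S_{\alpha\beta\gamma}=\sum_i\nabla_\alpha f_i\nabla_\beta\nabla_\gamma f_i$,
which is symmetric in $\beta,\gamma$. Differentiation of Eq.~(\ref{iso}) shows
that it is antisymmetric in $\alpha,\beta$. A tensor with both symmetries
vanishes. Therefore
$-\sum_{ij}\int q_{ij}\Delta q_{ij}=(\lambda+\mu-2\kappa)m\sigma_\lambda\sigma_\mu$,
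which is Eq.~(\ref{K2}).

By Eq.~(\ref{cas}), $q_{ij}$ lies in the image of $E_\lambda\otimes E_\mu$
under multiplication of functions. Every eigenvalue of $-\Delta$ on this image
is an eigenvalue of
\be
-\sum_a(L_a\otimes1+1\otimes L_a)^2=\lambda+\mu-2\sum_aL_a\otimes L_a.
\ee
For a unit vector $w\in E_\lambda\otimes E_\mu$, the Cauchy-Schwarz inequality
gives
\be
\Big|\sum_a\big(w,(L_a\otimes L_a)w\big)\Big|\le
\sum_a\|(L_a\otimes1)w\|\,\|(1\otimes L_a)w\|\le\sqrt{\lambda\mu}.
\ee
This proves Eq.~(\ref{K3}).

\section{EXISTENCE OF THE TRAJECTORIES}
\label{appB}

We work under the conditions of statement (ii), and keep only the harmonics
$\nu\le\Lambda_0$ in Eq.~(\ref{modes}) and in the initial data. Together with
Eq.~(\ref{T}) this is a finite system of ordinary differential equations. It
preserves positivity. Indeed, once the linear term is removed by an
integrating factor, every Picard iterate for $R$ is positive.

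The truncation discards only positive terms. Hence Eq.~(\ref{bal}) holds with
$\le$ in place of the equality. This is all that was used to prove
$\sigma\le\sigma_{\max}$ and $T\le T(0)e^{-l}$. So the truncated solutions
exist for all $l$ and obey these bounds. Integration of Eq.~(\ref{bal}) with
the help of Eq.~(\ref{tail}) gives, uniformly in $\Lambda_0$,
\be
\label{tight}
\int_0^lP(\Lambda)^2dl'\le\frac{2\sigma_{\max}}\Lambda
\big[1+(\epsilon+2\kappa\sigma_{\max})l\big].
\ee

The derivatives of $T$ and of each $R_\nu$ are bounded uniformly in
$\Lambda_0$. By the Arzel\`a-Ascoli theorem there is a sequence
$\Lambda_0\to\infty$ on which all these functions converge uniformly on finite
intervals. The harmonics above $\Lambda$ contribute $P(\Lambda)$ to $\sigma$
and at most $2m\sigma_{\max}P(\Lambda)$ to the trace of $B(R,R)$. By
Eq.~(\ref{tight}), $\sigma$ and each $B(R,R)_\nu$ therefore converge in the
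mean to the corresponding quantities of the limiting kernel. So the limit
satisfies the integrated equations (\ref{T}) and (\ref{modes}). The argument
includes the case $T=0$.

\section{CUSP}
\label{appC}

Consider any positive solution of Eq.~(\ref{fp}) with $\sigma=1$ and
$\omega>2\kappa$. Let $p_t(u,v)$ be the heat kernel of $M$, which at small $t$
is concentrated at distances of order $\sqrt t$. We show that
\be
\label{cusp}
c\sqrt t\le\int dv\,p_t(u,v)\,[\Delta R(u,v)-\Delta R(u,u)]\le c'\sqrt t
\ee
at small $t$, with $c,c'>0$. Thus on average $\Delta R$ departs from its
diagonal value linearly in the distance. A smooth $R$ would give a result of
order $t$.

The integral in Eq.~(\ref{cusp}) equals
$m\sum_\lambda\sigma_\lambda(1-e^{-t\lambda})$. It lies between
$(1-e^{-1})\,mtZ(1/t)$ and $mtZ(1/t)$, where
\be
Z(\Lambda)=\sum_\lambda\sigma_\lambda\min(\lambda,\Lambda)
=\int_0^\Lambda P(\Lambda')\,d\Lambda'.
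\ee
It remains to show that $Z(\Lambda)$ is of order $\sqrt\Lambda$. Equation
(\ref{fp}) implies $Q[\varphi]=\omega F[\varphi]$ for every bounded weight.
With Eq.~(\ref{tail}) this gives $P(\Lambda)\le\sqrt{2\omega/\Lambda}$, and so
$Z(\Lambda)\le2\sqrt{2\omega\Lambda}$.

For the opposite bound take $\psi(\nu)=\nu-\nu^2/(2\Lambda)$ at
$\nu\le\Lambda$ and $\psi(\nu)=\Lambda/2$ at $\nu>\Lambda$. Then
$0\le\psi'\le1$ and $\psi''\ge-1/\Lambda$, so that
$\psi(\lambda)+\psi(\mu)-\psi(\lambda+\mu)\le\lambda\mu/\Lambda$. Taylor's
formula about $\lambda+\mu$, with Eqs.~(\ref{K2}) and (\ref{K3}), gives
$\langle\psi\rangle_{\lambda\mu}\ge\psi(\lambda+\mu)-2\kappa-2\lambda\mu/\Lambda$.
For $\lambda,\mu\le4\Lambda$ these two bounds imply
\be
\label{br}
\psi(\lambda)+\psi(\mu)-\langle\psi\rangle_{\lambda\mu}\le
2\kappa+\frac3\Lambda\min(\lambda,4\Lambda)\min(\mu,4\Lambda).
\ee
Equation (\ref{br}) also holds if, say, $\lambda>4\Lambda$. For $\mu>\Lambda$
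its left side is at most $\Lambda$. For $\mu\le\Lambda$, Eq.~(\ref{K3}) forces
$\nu\ge\Lambda$, and the left side equals $\psi(\mu)\le\mu$. Summation gives
\be
\omega F[\psi]=Q[\psi]\le\kappa+\frac{3Z(4\Lambda)^2}{2\Lambda}.
\ee
Since $F[\psi]\to1$ as $\Lambda\to\infty$, we obtain
$\liminf Z(\Lambda)^2/\Lambda\ge(\omega-\kappa)/6>0$. This proves
Eq.~(\ref{cusp}).

\begin{thebibliography}{99}

\bibitem{L} A.I. Larkin, Sov. Phys. JETP {\bf 31}, 784 (1970).

\bibitem{IM} Y. Imry and S.K. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).

\bibitem{AW} M. Aizenman and J. Wehr, Phys. Rev. Lett. {\bf 62}, 2503 (1989).

\bibitem{DHP} P. Dario, M. Harel, and R. Peled, arXiv:2101.01711.

\bibitem{Frev} D.E. Feldman, Int. J. Mod. Phys. B {\bf 15}, 2945 (2001).

\bibitem{K} S.E. Korshunov, Phys. Rev. B {\bf 48}, 3969 (1993).

\bibitem{GL} T. Giamarchi and P. Le Doussal, Phys. Rev. B {\bf 52}, 1242
(1995).

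\bibitem{F} D.E. Feldman, Phys. Rev. B {\bf 61}, 382 (2000);
cond-mat/9907122.

\bibitem{DF} D.S. Fisher, Phys. Rev. B {\bf 31}, 7233 (1985).

\bibitem{SS} M. Schwartz and A. Soffer, Phys. Rev. Lett. {\bf 55}, 2499
(1985).

\bibitem{LW} P. Le Doussal and K.J. Wiese, Phys. Rev. Lett. {\bf 96}, 197202
(2006); cond-mat/0510344.

\bibitem{TT} M. Tissier and G. Tarjus, Phys. Rev. B {\bf 74}, 214419 (2006);
cond-mat/0606698.

\bibitem{FK} A.A. Fedorenko and F. K\"uhnel, Phys. Rev. B {\bf 75}, 174206
(2007).

\bibitem{TTrev} G. Tarjus and M. Tissier, Eur. Phys. J. B {\bf 93}, 50 (2020);
arXiv:1910.03530.

\bibitem{Besse} A.L. Besse, {\it Einstein Manifolds} (Springer, Berlin, 1987).

\bibitem{Fr} D. Friedan, Phys. Rev. Lett. {\bf 45}, 1057 (1980).

\bibitem{Pol} A.M. Polyakov, Phys. Lett. {\bf 59B}, 79 (1975).

\bibitem{EMP} M. Escobedo, S. Mischler, and B. Perthame, Commun. Math. Phys.
{\bf 231}, 157 (2002).

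\bibitem{Hum} J.E. Humphreys, {\it Introduction to Lie Algebras and
Representation Theory} (Springer, New York, 1972).

\end{thebibliography}
\end{document}
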